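\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\Hall}{\mathrm{Hall}}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\li}{\ell_\infty}

\title{Complete arcs of size $2\sqrt q+2$ in Hall planes:\\
the Lunelli--Sce bound is sharp up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complete arc in a projective plane of order $q$ has more than $\sqrt{2q}$ points. The smallest complete arcs previously known in any infinite family of planes have $(1+o(1))\sqrt{3q\ln q}$ points. We construct explicitly a complete arc of size $2\sqrt q+2$ in the Hall plane of order $q$, for every square prime power $q\ge 9$. So the classical lower bound, as a bound for all planes, is sharp up to a factor $\sqrt2$. For $q=4^h$ we also determine exactly the least size of a maximal translation arc in a translation plane of order $q$. For each fixed power of two $m\ge4$, we show that the smallest complete $(k,m)$-arc in a Hall plane of even order has $\Theta(\sqrt q)$ points. The previous upper bound was of order $q^{1-1/m}(\ln q)^{1/m}$.
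\end{abstract}

\section{Introduction}

An \emph{arc} in a projective plane $\Pi$ of order $q$ is a set of points with no three collinear. A \emph{secant} is a line through two of its points. An arc is \emph{complete} if it lies in no larger arc, that is, if its secants cover the plane. Let $t(\Pi)$ be the least size of a complete arc of $\Pi$. The problem of estimating $t(\Pi)$ goes back to Segre's work in the 1950s; see \cite{KV} for its history.

\subsection*{Previous results}

At least $q+1$ lines are needed to cover the plane. This gives the bound of Lunelli and Sce \cite{LS},
\begin{equation}\label{eq:LS}
t(\Pi)>\sqrt{2q}.
\end{equation}
The main asymptotic upper bounds are as follows.
\begin{itemize}
\item Algebraic constructions in $\PG(2,q)$, due to Sz\H onyi, reach $O(q^{3/4})$; see \cite{KV}.
\item Sz\H onyi \cite{Sz} obtained $O(\sqrt q\log^2q)$ in certain Andr\'e planes of square order.
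\item Kim and Vu \cite{KV} proved $t(\Pi)\le\sqrt q\log^cq$ for every plane of large order, where $c$ is an absolute constant.
\item Schillewaert and Verstra\"ete \cite{SV} recently obtained complete arcs of size $(1+o(1))\sqrt{3q\ln q}$. They state this for $\PG(2,q)$, and deduce it from a hypergraph theorem whose hypotheses depend only on the order of the plane.
\end{itemize}
Large computer searches in $\PG(2,q)$ also produce sizes close to $\sqrt{3q\ln q}$ \cite{BDF}. To our knowledge, it has remained open whether any infinite family of planes satisfies $t(\Pi)=O(\sqrt q)$, or even $t(\Pi)=o(\sqrt{q\ln q})$. In particular, the order of magnitude of $t(\Pi)$ was not known for any infinite family.

\subsection*{New results}

We settle this question. Let $\Hall(q)$ denote the Hall plane of order $q$.

\begin{theorem}\label{thm:hall}
Let $q=r^2$, where $r\ge3$ is a prime power. Then $\Hall(q)$ has a complete arc with exactly $2\sqrt q+2$ points. Hence
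\[
\sqrt{2q}<t(\Hall(q))\le2\sqrt q+2 .
\]
\end{theorem}

A set whose secants cover the plane is called \emph{saturating}; it need not be an arc. Our arcs are smaller even than the saturating sets previously known in infinite families of planes. Those have about $3\sqrt q$ points in $\PG(2,q)$ when $q$ is a square, and $2\sqrt q+2q^{1/4}+2$ points when $q$ is a fourth power; see \cite{Nagy} and the references there.

Our second result is exact. The affine points of a translation plane form an elementary abelian group. A \emph{translation arc} is an arc that is a subgroup. It is \emph{maximal} if it lies in no larger translation arc.

\begin{theorem}\label{thm:trans}
Let $q=4^h$ with $h\ge1$. The least size of a maximal translation arc, over all translation planes of order $q$, is exactly $2\sqrt q$. Adding two points at infinity to an example of this size gives a complete arc.
\end{theorem}

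In even order, maximal translation arcs are the maximally scattered $\F_2$-subspaces of Blokhuis and Lavrauw \cite{BL}. For a spread of $\F_2^{2n}$ by $n$-dimensional subspaces, their lower bound on the dimension of such a subspace is $\lceil n/2\rceil+1$. Theorem~\ref{thm:trans} shows that for every even $n$ some spread attains it.

A \emph{$(k,m)$-arc} is a set of $k$ points with at most $m$ on each line. It is \emph{complete} if it is maximal with this property. For fixed $m$, Schillewaert and Verstra\"ete \cite{SV} obtain complete $(k,m)$-arcs with
\[
k=(1+o(1))\bigl((m+1)(m-1)!\,q^{m-1}\ln q\bigr)^{1/m}.
\]
In the following cases we lower the exponent of $q$ from $1-1/m$ to the optimal value $1/2$.

\begin{theorem}\label{thm:m}
Let $r$ and $m$ be powers of $2$ with $4\le m\le r$, and let $q=r^2$. The least size $k$ of a complete $(k,m)$-arc in $\Hall(q)$ satisfies
\[
\sqrt{m(m-1)}\,\sqrt q<k<(m-1)(m+3)\sqrt q .
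\]
\end{theorem}

We do not improve the upper bound for $\PG(2,q)$. Whether $t(\PG(2,q))=O(\sqrt q)$ remains open.

\subsection*{The method}

The starting point is an idea from Barwick and Jackson's characterisation of translation ovals \cite{BJ}. They regard a point set of $\PG(4,r)$ as given, and the spread at infinity, which defines the plane, as the unknown. The set becomes an arc when the spread separates the directions of its chords. They point out that reversing a regulus can produce another spread with this property \cite[Section 5]{BJ}.

We apply this principle to a much smaller set, chosen for its covering property alone. Baer sublines give saturating sets of size $O(\sqrt q)$ in $\PG(2,q)$, an idea due to Ughi \cite{Ughi}. Such sets lie on a few lines, so they are far from being arcs. We take two Baer sublines and reverse a regulus, which turns the two lines carrying them into subplanes and the sublines into conics. Most secants survive the reversal. The points on the lost secants are then covered by the new secants.

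\section{Spreads and Hall planes}\label{sec:prelim}

Let $V$ be an elementary abelian group of order $q^2$. A \emph{spread} of $V$ is a set $\cS$ of $q+1$ subgroups of order $q$ such that every nonzero element lies in exactly one of them. We call that subgroup the \emph{direction} of the element.

A spread defines a translation plane of order $q$ \cite{Andre,BB}. Its affine points are the elements of $V$, and its affine lines are the cosets of members of $\cS$. The points of the line at infinity $\li$ are the members of $\cS$. The following criterion is immediate.
\begin{quote}
$(*)$\quad A set $K\subseteq V$ is an arc if and only if, for each $P\in K$, the differences $P'-P$ with $P'\in K\setminus\{P\}$ have distinct directions.
\end{quote}

From now on $q=r^2$, $F=\F_r$ and $L=\F_{r^2}$. The Hall plane is defined by the spread of $V=L\times L$ with members
\[
\{(x,sx):x\in L\}\quad(s\in L\setminus F),
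\qquad\qquad
T_D=D\times D,
\]
where $D$ runs over the $r+1$ one-dimensional $F$-subspaces of $L$. This is a spread. Indeed, a nonzero pair $(x,y)$ lies in exactly one $T_D$ if $x,y$ are $F$-dependent, and it has slope $y/x\in L\setminus F$ precisely when they are $F$-independent.

We call the lines of slope $s\in L\setminus F$ \emph{old}, since they are also lines of $\AG(2,q)$. We call the cosets of the $T_D$ \emph{new}. The lines of $\AG(2,q)$ with slope in $F\cup\{\infty\}$ are not lines of $\Hall(q)$, and we call them \emph{deleted}.

\section{Proof of Theorem~\ref{thm:hall}}

Fix $\omega\in L\setminus F$ and put $\Lambda=\omega+F$. We use the following fact repeatedly:
\begin{equation}\label{eq:dirs}
\text{$F$ and the $bF$ $(b\in\Lambda)$ are the $r+1$ distinct one-dimensional $F$-subspaces of $L$.}
\end{equation}
These subspaces form the group $L^*/F^*$, so they are permuted by inversion and by multiplication by any element of $L^*$.

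For $a\in\Lambda$ put
\[
P_a=(a^{-1},0),\qquad Q_a=(0,a^{-1}),
\]
and let $K_0$ be the set of these $2r$ points. The set
\[
Z=\{(x,y)\in F\times F: xy(x+y)\neq0\}
\]
has $(r-1)(r-2)\ge2$ elements. Choose distinct $R_1,R_2\in Z$. We show that
\[
K=K_0\cup\{R_1,R_2\}
\]
is a complete arc of $\Hall(q)$.

\medskip\noindent\textbf{Step 1: $K_0$ is an arc.}
Fix $a\in\Lambda$. The lines joining $P_a$ to the other points of $K_0$ are as follows.
\begin{enumerate}
\item[(i)] For $b\ne a$, the points $P_a$ and $Q_b$ lie on the line $ax+by=1$. Its slope $-a/b$ is not in $F$ by \eqref{eq:dirs}, so it is an old line.
\item[(ii)] The points $P_a$ and $Q_a$ lie on the new line $T_{a^{-1}F}$ through the origin.
\item[(iii)] For $b\ne a$ we have $a^{-1}-b^{-1}=(b-a)(ab)^{-1}$, with $b-a\in F^*$. So $P_aP_b$ is a new line with direction $T_{(ab)^{-1}F}$.
\end{enumerate}
The slopes in (i) are distinct, and the directions in (ii) and (iii) are distinct by \eqref{eq:dirs}. The collineation $(x,y)\mapsto(y,x)$ interchanges $P_a$ and $Q_a$ for every $a$ and fixes each $T_D$, so the same holds at $Q_a$. By $(*)$, $K_0$ is an arc.

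The directions in (ii) and (iii) are $r$ of the $r+1$ new directions. The missing one corresponds to $b=a$. Hence
\begin{equation}\label{eq:pencil}
\text{if $D\neq a^{-2}F$, then $P_a+T_D$ and $Q_a+T_D$ are secants of $K_0$.}
\end{equation}

\medskip\noindent\textbf{Step 2: $K$ is an arc of size $2r+2$.}
The line $R_1R_2$ is $T_F=F\times F$. It contains no point of $K_0$, since $a^{-1}\notin F$ for $a\in\Lambda$. It remains to check that a point $(x,y)\in Z$ lies on no secant of $K_0$.

For $a,b\in\Lambda$ we have $ax+by\in(x+y)\omega+F$. As $x+y\in F^*$, this gives $ax+by\ne1$. So $(x,y)$ lies on no old secant.

If $(x,y)$ lay on a new line through $P_a$, then $x-a^{-1}$ and $y$ would be $F$-dependent. As $x\in F$ and $y\in F^*$, this would force $a^{-1}\in F$, which is false. Since also $x\ne0$, the same argument applies to $Q_a$.

\medskip\noindent\textbf{Step 3: every affine point $(x,y)$ lies on a secant of $K$.}
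By \eqref{eq:dirs}, every new line through the origin is either $T_F=R_1R_2$ or $T_{a^{-1}F}=P_aQ_a$ for some $a\in\Lambda$. So all these lines are secants. They cover the points with $x,y$ dependent over $F$.

Now let $x,y$ be independent over $F$. They form a basis of $L$, so there are $u,v\in F$ with $ux+vy=1-\omega(x+y)$. Put $a=\omega+u$ and $b=\omega+v$. Then
\[
ax+by=1 .
\]
If $a\ne b$, the point lies on the secant $P_aQ_b$. If $a=b$, then $x+y=a^{-1}$, and so
\[
(x,y)-P_a=(-y,y)\in T_{yF},\qquad (x,y)-Q_a=(x,-x)\in T_{xF}.
\]
Since $xF\ne yF$, at least one of these two subspaces differs from $a^{-2}F$. By \eqref{eq:pencil}, the point lies on a secant.

\medskip\noindent\textbf{Step 4: every point of $\li$ lies on a secant of $K$.}
For the points $T_D$ this holds because every new line through the origin is a secant. Let $s\in L\setminus F$. As $1,s$ form a basis of $L$, there are $u,v\in F$ with $u+sv=-\omega(1+s)$. Then $a=\omega+u$ and $b=\omega+v$ satisfy $s=-a/b$. We have $a\ne b$ because $s\ne-1$. So the secant $P_aQ_b$ has slope $s$.

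\medskip
Thus $K$ is a complete arc of size $2r+2$. The lower bound in the theorem is \eqref{eq:LS}. \qed

\section{Proof of Theorem~\ref{thm:trans}}

Here $r=2^h$. By $(*)$, a subgroup $U$ is an arc if and only if its nonzero elements have distinct directions. Its secants are then the lines $u+S$, where $u\in U$ and $S$ is one of these directions.

\begin{lemma}\label{lem:max}
In a translation plane of even order, a translation arc $U$ is maximal if and only if its secants cover all affine points.
\end{lemma}

\begin{proof}
If the secants cover all affine points, then $U$ is clearly maximal. Conversely, let $U$ be maximal. Then $|U|\ge2$, so the points of $U$ are covered. Let $v\notin U$. The subgroup $U\cup(U+v)$ contains three collinear points. They do not all lie in one coset of $U$, so two lie in one coset and the third lies in the other. Translate by the element of the subgroup that takes the third point to $v$. The other two points move into $U$, so $v$ lies on a secant of $U$.
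\end{proof}

\noindent\textbf{Lower bound.}
At least $q$ lines are needed to cover the affine points. So a maximal translation arc satisfies $\binom{|U|}2\ge q$, and therefore $|U|>r$. Since $|U|$ is a power of $2$, we get $|U|\ge2r$.

\medskip\noindent\textbf{The set.}
Let $W=F^2$, $e=(1,0)\in W$ and $V=W\times W$. We take two parallel copies of the affine part of a translation oval:
\[
A=\{(t,t^2):t\in F\}\subset W,\qquad U=\{0,e\}\times A\subset V.
\]
Then $U$ is a subgroup of order $2r$.

\medskip\noindent\textbf{The spread.}
The map $z\mapsto z^3+z$ on $F$ sends both $0$ and $1$ to $0$, so it misses some value $\delta\in F$. Define $\varphi:W\to W$ by
\[
\varphi(x_1,x_2)=(\delta x_2^2,\;x_1^2+x_2^2).
\]
This map is additive, and $\varphi(tx)=t^2\varphi(x)$ for $t\in F$. For $x\ne0$ we have
\[
\det(x,\varphi(x))=x_1^3+x_1x_2^2+\delta x_2^3\ne0,
\]
so $x,\varphi(x)$ is a basis of $W$. Let $\cS$ consist of the subgroups
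\[
S_{\lambda,\mu}=\{(x,\lambda x+\mu\varphi(x)):x\in W\}\quad(\lambda\in F,\ \mu\in F^*),
\qquad T_D=D\times D,
\]
where $D$ runs over the one-dimensional $F$-subspaces of $W$. Each has order $q$.

Let $(x,y)\ne0$. If $x,y$ are dependent, then $(x,y)$ lies in exactly one $T_D$ and in no $S_{\lambda,\mu}$. If they are independent, then $(x,y)$ lies in no $T_D$, and $y=\lambda x+\mu\varphi(x)$ for a unique pair $(\lambda,\mu)$, which has $\mu\ne0$. So $\cS$ is a spread. (For $h\ge2$ its plane is derived from a Hughes--Kleinfeld semifield plane, but we do not need this.)

\medskip\noindent\textbf{$U$ is an arc.}
Put $\psi(x)=x+\varphi(x)$. This map is additive with trivial kernel, so it is a bijection of $W$. We have
\[
\psi(te)=(t,t^2),\qquad S_{t,t^2}=\{(x,\psi(tx)):x\in W\}\quad(t\ne0).
\]
So the nonzero elements of $U$ and their directions are
\[
(e,0)\in T_{F(1,0)},\qquad (0,\psi(te))\in T_{F(1,t)},\qquad (e,\psi(te))\in S_{t,t^2}\qquad(t\in F^*).
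\]
These $2r-1$ directions are distinct, so $U$ is an arc. They include every $T_D$ with $D\ne F(0,1)$.

\medskip\noindent\textbf{$U$ is maximal.}
We show that every $(x,y)\in V$ lies on a secant.

Suppose $x\in Fe$. Squaring is a bijection of $F$, so some $a\in A$ has the same second coordinate as $y$. Then $(x,y)$ lies on the secant $(0,a)+T_{Fe}$.

Suppose $x\notin Fe$. Write $\psi^{-1}(y)=se+tx$ with $s,t\in F$. Then $y=a+\psi(tx)$, where $a=\psi(se)\in A$. If $t\ne0$, the point lies on the secant $(0,a)+S_{t,t^2}$. If $t=0$, then $y=a$. Choose $\varepsilon\in\{0,e\}$ so that $x+\varepsilon$ has nonzero first coordinate. The point then lies on the secant $(\varepsilon,a)+T_{F(x+\varepsilon)}$.

By Lemma~\ref{lem:max}, $U$ is maximal.

\medskip\noindent\textbf{Completion.}
Let $U$ be any maximal translation arc of size $2r$. Exactly $q+1-(2r-1)\ge2$ points of $\li$ lie on no secant of $U$. Adding two of them gives an arc with $\li$ as a secant. By Lemma~\ref{lem:max}, this arc is complete. \qed

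\section{Proof of Theorem~\ref{thm:m}}

\subsection*{Lower bound}

This is the usual count. A complete $(k,m)$-arc has at most $k(k-1)/(m(m-1))$ lines containing $m$ of its points, and these lines cover all points outside it. If $k\le q+1$, there are at least $q^2$ points outside the arc, and each such line contains fewer than $q$ of them. So $k^2>m(m-1)q$. If $k>q+1$, the same inequality holds because $m^2\le q$.

\subsection*{Preliminaries for the upper bound}

We use the notation of Section~\ref{sec:prelim}. A deleted line has the form
\[
\ell=\{P+z(\alpha,\beta):z\in L\},\qquad (\alpha,\beta)\in F^2\setminus\{0\}.
\]
The parameter $z$ identifies $\ell$ with $L$. We regard $L$ as the affine plane $\AG(2,r)$ and call its lines \emph{$F$-lines}.

\begin{lemma}\label{lem:net}
\begin{enumerate}
\item[(a)] Any two points of a deleted line lie on a common new line. A new line that meets a deleted line meets it in an $F$-line.
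\item[(b)] A new line that meets two non-parallel deleted lines contains their common point.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $z(\alpha,\beta)\in T_D$ if and only if $z\in D$.

For (b), let a new line with direction $T_D$ meet the two deleted lines in $P$ and $P'$. Their common point is $P+z(\alpha,\beta)=P'+z'(\alpha',\beta')$, where
\[
z(\alpha,\beta)-z'(\alpha',\beta')=P'-P\in D\times D.
\]
This linear system for $z,z'$ has an invertible matrix with entries in $F$. Hence $z\in D$, and the common point lies on $P+T_D$.
\end{proof}

Let $N(z)=z^{r+1}$ be the norm from $L$ to $F$. A \emph{circle} is a set $\{z:N(z-z_0)=\rho\}$ with $\rho\in F^*$. It has $r+1$ points. It meets each $F$-line in at most two points, because $N$ restricts to a polynomial of degree two on each $F$-line. The next lemma is Denniston's construction of maximal arcs \cite{Den}. We include the proof.

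\begin{lemma}\label{lem:den}
Let $r$ and $m$ be powers of $2$ with $2\le m\le r$. Every circle lies in a set $X\subseteq L$ of size $(m-1)(r+1)+1$ that meets each $F$-line in $0$ or $m$ points.
\end{lemma}

\begin{proof}
We may assume that the circle is $N(z)=\rho$. Take an additive subgroup $H$ of $F$ of order $m$ containing $\rho$, and put $X=N^{-1}(H)$. This set has the stated size.

On an $F$-line $\mu F$ through $0$, the norm $N(\mu t)=N(\mu)t^2$ takes each value in $F$ once. So this line contains $m$ points of $X$.

Any other $F$-line is $\mu(\theta+F)$ with $\theta\notin F$. On it,
\[
N(\mu(\theta+t))=N(\mu)\bigl(t^2+(\theta+\theta^r)t+N(\theta)\bigr),\qquad \theta+\theta^r\ne0.
\]
This is a two-to-one map from $F$ onto a coset of an additive subgroup of index $2$. The coset does not contain $0$, so it meets $H$ in $0$ or $m/2$ elements.
\end{proof}

We also use the following standard facts about $\PG(2,r^2)$; see \cite{Hir}. A \emph{line of} a Baer subplane $B$ means a line containing $r+1$ points of $B$.
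\begin{itemize}
\item Each point outside $B$ lies on exactly one line of $B$. Every line that is not a line of $B$ meets $B$ in exactly one point.
\item The lines of $B$ through a point $O\in B$ meet any line not through $O$ in a Baer subline.
\item Three collinear points lie in a unique Baer subline.
\item The Baer sublines of $L\cup\{\infty\}$ that avoid $\infty$ are the circles.
\end{itemize}

\subsection*{The construction}

In $\PG(2,q)$, let $\Delta$ be the Baer subline at infinity formed by the slopes in $F\cup\{\infty\}$. Choose a Baer subplane $B$ that meets the line at infinity in a single point $R$, with $R\notin\Delta$. This is possible because $\mathrm{PGL}(3,q)$ is transitive on flags.

Each point of $\Delta$ lies on exactly one line of $B$. So exactly $r+1$ lines of $B$ are deleted, say $\ell_1,\dots,\ell_{r+1}$, and they are pairwise non-parallel. All other lines of $B$ are old.

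No three of the $\ell_i$ are concurrent. Otherwise their common point $O$ would be an affine point of $B$. The lines of $B$ through $O$ would then meet the line at infinity in a Baer subline with three points in $\Delta$, hence equal to $\Delta$. But $OR$ is one of these lines and $R\notin\Delta$, a contradiction.

The Baer subline $C_i=B\cap\ell_i$ avoids the point at infinity of $\ell_i$, so it is a circle. For $1\le i<j\le m$, let $O_{ij}\in C_i\cap C_j$ be the common point of $\ell_i$ and $\ell_j$. Let $\cO$ be the set of these $\binom m2$ distinct points. Let $X\subseteq\ell_1$ be a set containing $C_1$ as in Lemma~\ref{lem:den}. Define
\[
K=(X\cup C_2\cup\dots\cup C_m)\setminus\cO .
\]
Each of the $m$ sets in the union loses $m-1$ points, and the remaining parts are disjoint. So
\begin{equation}\label{eq:sizeK}
|K|=2(m-1)(r+1)+1-m(m-1).
\end{equation}

\medskip\noindent\textbf{Every line of $\Hall(q)$ contains at most $m$ points of $K$.}
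The line at infinity contains none, and an old line meets each of $\ell_1,\dots,\ell_m$ once.

Suppose a new line meets exactly $d\ge1$ of $\ell_1,\dots,\ell_m$. By Lemma~\ref{lem:net}, it meets each of these $\ell_i$ in an $F$-line containing $d-1$ points of $\cO\cap C_i$. As $C_i$ is a circle, $d\le3$. The new line therefore contains at most $m-(d-1)$ points of $K\cap\ell_1$, and at most $3-d$ points of $K\cap\ell_i$ for each $i\ge2$. The total is at most $m$ if $d=1$, at most $(m-1)+1$ if $d=2$, and at most $m-2$ if $d=3$.

\medskip\noindent\textbf{Every completion of $K$ is small.}
Define the \emph{deficiency} of a line $\lambda$ of $\Hall(q)$ to be $m-|\lambda\cap K|$. Let $K'$ be a complete $(k,m)$-arc containing $K$. If a family $\cL$ of lines covers the plane, then $|K'\setminus K|$ is at most the sum of the deficiencies of the lines in $\cL$.

Let $\cL$ consist of the line at infinity, the old lines of $B$, and the new lines that meet $C_1$. This family covers $\Hall(q)$. Indeed, every affine point lies on a line of $B$. If that line is not old, it is some $\ell_i$ with $1\le i\le r+1$. Every such $\ell_i$ contains a point of $C_1$, since two lines of $B$ meet in $B$. By Lemma~\ref{lem:net}(a), the new lines through that point cover $\ell_i$.

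We now add up the deficiencies.
\begin{itemize}
\item The line at infinity has deficiency $m$.
\item An old line of $B$ meets each of $\ell_1,\dots,\ell_m$ in exactly one point, which lies in the corresponding circle. If it contains $t$ points of $\cO$, these account for $2t$ of the $\ell_i$, and the others give $m-2t$ points of $K$. So its deficiency is $2t$. Each point of $\cO$ lies on $r-1$ old lines of $B$. These lines therefore contribute $m(m-1)(r-1)$.
\item A new line that meets $C_1$ contains exactly $m$ points of $X$, by Lemmas \ref{lem:net}(a) and \ref{lem:den}. Its deficiency is thus at most the number of points $O_{1j}$ on it. There are $m-1$ such points, each on $r+1$ new lines. These lines contribute at most $(m-1)(r+1)$.
\end{itemize}
Together with \eqref{eq:sizeK}, this gives
\begin{align*}
k&\le 3(m-1)(r+1)+1-m(m-1)+m+m(m-1)(r-1)\\
&=(m-1)(m+3)r-2(m^2-3m+1).
\end{align*}
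For $m\ge4$ this is less than $(m-1)(m+3)r$. \qed

\end{document}
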